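\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\F{\mathbb F}
\def\a{\alpha}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\M{\mathcal M}
\def\hS{\hat S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Chiral polyhedra and finite almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite almost simple groups that are automorphism groups of chiral polyhedra. Such a group must be generated by its socle, an involution and one further element. We prove that this condition is also sufficient, the only exceptions being $A_7$, $M_{10}$, $PSL_2(q)$, $PGL_2(q)$, $PSL_3(q)$, $PGL_3(q)$, $PSU_3(q)$ and $PGU_3(q)$.
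\end{abstract}
\maketitle

\section{Introduction}

An abstract polyhedron is a ranked partially ordered set modelled on the incidences between the vertices, edges and faces of a geometric polyhedron (see \cite{MS}). It is \emph{regular} if its automorphism group is transitive on flags, and \emph{chiral} if there are two orbits on flags and adjacent flags always lie in different orbits. Leemans and Liebeck \cite{LL} proved that every non-abelian finite simple group other than $A_7$, $PSL_2(q)$, $PSL_3(q)$ and $PSU_3(q)$ is the automorphism group of a chiral polyhedron, and asked for the corresponding result for almost simple groups. This article gives the complete answer.

We first put the problem in terms of generators. A \emph{chiral pair} for a finite group $G$ is a pair $(x,t)$ such that
\begin{itemize}
\item[(i)] $G=\la x,t\ra$;
\item[(ii)] $t$ is an involution;
\item[(iii)] no automorphism of $G$ inverts $x$ and fixes $t$.
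\end{itemize}
By \cite{SW}, a group with trivial centre is the automorphism group of a chiral polyhedron if and only if it has a chiral pair. (The intersection condition $\la x\ra\cap\la xt\ra=1$ holds because this subgroup is central.) Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a finite almost simple group with socle $S$. Then $G$ has a chiral pair if and only if both of the following hold:
\begin{itemize}
\item[{\rm (A)}] $G=\la S,g,t\ra$ for some $g\in G$ and some involution $t\in G$;
\item[{\rm (B)}] $G$ is not isomorphic to $A_7$, $M_{10}$, $PSL_2(q)$, $PGL_2(q)$, $PSL_3(q)$, $PGL_3(q)$, $PSU_3(q)$ or $PGU_3(q)$.
\end{itemize}
\end{theorem}

Condition (A) is plainly necessary. It holds whenever $G/S$ is cyclic, and it can fail only when $S$ is linear or unitary of dimension at least 3, orthogonal of even dimension, or of type $E_6$ or $^2\!E_6$.

Several cases were already known, and we use the first two of them. The case $G=S$ is \cite{LL}, together with the fact that the exceptions there are genuine (see \cite{HHL}, \cite{BC} and \cite[Theorem 1.3]{J2}). The case $S=PSL_2(q)$ is due to Leemans and Moerenhout \cite{LM}. Suzuki socles were treated in \cite{HL}, symmetric groups in \cite{J1} (see \cite{CT} for an asymptotic refinement), and socles of order less than a million by computer in \cite{HHL}.

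More is known if one drops (iii). For $G/S$ cyclic, a pair satisfying (i) and (ii) exists by a theorem of Burness, Guralnick and Harper \cite{BGH}. For large groups of Lie type satisfying (A), one exists by a theorem of Fulman, Garzoni and Guralnick \cite{FGG}, who also report a version for all socles due to the authors of \cite{BGH}. Of these generation theorems we use only \cite{BGH}.

Leemans and Liebeck fix $x$ in a cyclic maximal torus and count involutions $t$. We use many of the same tori, but most cosets of $S$ contain no element centralising such a torus, so our main argument runs the other way. We fix $t$ and prescribe the commutator $tt^x$. This confines $\la x,t\ra$ to a short list of subgroups, whatever the coset of $x$, and leaves $x$ free to vary over a coset of $C_S(t)$. The resulting estimates are sharp enough for the small groups to be handled without new computer calculations.

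After some preliminaries, the proof is divided according as $S$ is of exceptional Lie type (Section \ref{excep}), classical (Section \ref{class}), alternating (Section \ref{alt}) or sporadic (Section \ref{spor}).

\section{Preliminaries}

Throughout, $S<G\le A=\Aut(S)$, the group $G$ satisfies (A), and $S\not\cong PSL_2(q)$. A \emph{mirror} of $(x,t)$ is an element $\a\in A$ with $\a^2=1$, $x^\a=x^{-1}$ and $t^\a=t$. Since $\Aut(G)=N_A(G)$, a pair satisfying (i) and (ii) is chiral if and only if it has no mirror. We write $i_2(X)$ for the number of involutions in $X$, and $\M(R)$ for the set of maximal subgroups of $S$ containing $R$. For a finite group $K$ with $h(K)$ conjugacy classes, put
\[
\lambda(K)=\sqrt{h(K)/|K|}.
\]

\begin{lemma}\label{cp}
\begin{itemize}
\item[{\rm (i)}] If $K\trianglelefteq X$, then each coset of $K$ in $X$ contains at most $\lambda(K)|K|$ elements with square $1$.
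\item[{\rm (ii)}] If $L\le K$ then $\lambda(K)\le\lambda(L)$, and if $L\trianglelefteq K$ then $\lambda(K)\le\lambda(L)\lambda(K/L)$.
\item[{\rm (iii)}] If $K$ is non-abelian then $\lambda(K)\le\sqrt{5/8}<0.791$, and if $K$ is insoluble then $\lambda(K)\le\sqrt{1/12}<0.289$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the Brauer--Fowler argument. Let $I$ be the set in question. If $a,b\in I$ then $a$ inverts $ab\in K$, so $|I|^2\le\sum_{z\in K}|C_K(z)|=h(K)|K|$. For (ii) and (iii) see \cite{GR}.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{count}
Let $G=\la S,g,t\ra$ with $t$ an involution, let $K=C_S(t)$, and let $1\ne R\le S\cap\la tt^g\ra$. Let $c$ be the number of $\beta\in A$ such that $\beta^2=1$, $t^\beta=t^g$ and $\beta$ inverts the coset $Sg$. Let $\nu$ be the proportion of $x\in Kg$ with $\la x,t\ra\ne G$.
\begin{itemize}
\item[{\rm (i)}] The group $G$ has a chiral pair provided that
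\begin{equation}\label{crit}
c\,\lambda(K)+\nu<1.
\end{equation}
\item[{\rm (ii)}] The elements $\beta$ lie in one coset of $C_A(R\la t\ra)$, so $c\le|C_A(R\la t\ra)|$.
\item[{\rm (iii)}] Let $\mathcal F$ be a set of subgroups of $G$ such that each proper supplement to $S$ containing $R\la t\ra$ lies in a member of $\mathcal F$. Then $\nu\le\sum_{M\in\mathcal F}|K\cap M|/|K|$. The same bound holds with $\mathcal F=\M(R)$ if no two members of $\M(R)$ are $S$-conjugate.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in Kg$, so that $t^x=t^g$ and $H=\la x,t\ra$ contains $R$. If $\a$ is a mirror of $(x,t)$, then $\beta=\a x$ is one of the $c$ elements in the statement, and $x\beta=\a$ is an element with square 1 in the coset $Kg\beta\subseteq C_A(t)$. By Lemma \ref{cp}(i), at most $c\lambda(K)|K|$ elements $x$ arise in this way. This proves (i). The quotient of two elements $\beta$ centralises $t$ and $t^g$, which gives (ii).

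The first part of (iii) holds because $|Kg\cap M|\le|K\cap M|$. For the second, suppose $H\ne G$ and choose $M\in\M(R)$ containing $H\cap S$. Then $M^x$ also contains $H\cap S$, so it is the unique member of $\M(R)$ that is $S$-conjugate to $M^g$. Given $M$, this restricts $x$ to one coset of $N_K(M)=K\cap M$.
\end{proof}

\begin{lemma}\label{hall}
Let $R\le S$ be cyclic of odd order and inverted by an involution $t\in G$. Suppose that $G=SN_G(R)$ and that $R$ is a Hall subgroup of $C_G(R)$. Then each coset of $S$ in $G$ contains an element $g\in N_G(R)$ with $R\le\la tt^g\ra$.
\end{lemma}

\begin{proof}
If $g\in N_G(R)$ then $tt^g$ lies in $C_G(R)$, of which $R$ is a direct factor. Replacing $g$ by $gy$ with $y\in R$ multiplies $tt^g$ by $y^2$, so we can make its $R$-component a generator.
\end{proof}

The factorisation $x=ky$ in the following special case is familiar from Bray's method for finding involution centralisers \cite{Bray}.

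\begin{lemma}\label{ky}
Let $G=\la t,y,k\ra$, where $t$ is an involution, $y$ has odd order, $y^t=y^{-1}$, $k^t=k$ and $k^2\ne1$. If no non-trivial automorphism of $G$ fixes both $y$ and $t$, then $(ky,t)$ is a chiral pair.
\end{lemma}

\begin{proof}
Put $x=ky$. Then $tt^x=y^2$, so $\la x,t\ra=G$. If $\a$ is a mirror, then $\a x$ and $ty$ both interchange $t$ and $t^x$, so they are equal. Hence $\a=tk^{-1}$, contrary to $\a^2=1$.
\end{proof}

\begin{lemma}\label{cyc}
If $G/S$ is cyclic and no element of $A/S$ inverts it, then $G$ has a chiral pair.
\end{lemma}

\begin{proof}
By \cite{BGH}, in a finite group whose proper quotients are all cyclic, each non-identity element belongs to a generating pair. Apply this to an involution in $S$.
\end{proof}

For the rest of this section $S$ is of Lie type over $\F_q$, where $q=p^f$. We regard $L_4(2)$ as alternating, $PSp_4(3)$ and $G_2(2)'$ as unitary, and $^2\!F_4(2)'$ as sporadic. As usual, $L_n^-$ and $E_6^-$ stand for $U_n$ and $^2\!E_6$. Let $\hS$ be the group of inner-diagonal automorphisms, and put $D=\hS/S$ and $d=|D|$. Let $r$ be the rank of the ambient algebraic group and $N$ its number of positive roots. Standard facts on automorphisms and involution centralisers are taken from \cite[Sections 2.5, 4.5, 4.9]{GLS} and \cite{AS}. By \cite[Proposition 1.3]{LLS},
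\begin{equation}\label{inv}
i_2(A)<2(q+1)q^{N+r-1}.
\end{equation}

If $q=q_0^2$ and $S$ is $L_n(q)$, $P\Omega^+_{2m}(q)$ or $E_6(q)$, we call an involutory field or graph-field automorphism $t$ an involution \emph{of field type}. All involutions in $\hS t$ are then $\hS$-conjugate. Moreover $C_{\hS}(t)=\hS_0$, where $S_0$ is a possibly twisted group of the same type over $\F_{q_0}$, and $C_A(t)/\la t\ra$ embeds in $\Aut(S_0)$. Define
\[
\Sigma=\sum_M\fpr(t,G/M),
\]
where $\fpr$ denotes the proportion of fixed points and $M$ runs over representatives of the classes of core-free maximal subgroups of $G$.

\begin{lemma}\label{random}
Let $G=\la S,g,t\ra$ with $t$ of field type. The proportion of $x\in Sg$ with $\la x,t\ra\ne G$ is at most $\Sigma$. If $S$ is $P\Omega_{2m}^+(q)$ or $E_6(q)$, then the proportion for which $(x,t)$ has a mirror is less than $30dq_0^{r-N}$.
\end{lemma}

\begin{proof}
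The first assertion is standard (see \cite{FGG}): $t$ lies in $\fpr(t,G/M)|G:M|$ conjugates of $M$, and each contains a proportion $1/|G:M|$ of $Sg$. If there is a mirror then $x=\a\beta$ with $\a\in C_A(t)$ and $\a^2=\beta^2=1$. By (\ref{inv}) there are at most $6q_0^{N+r}$ choices for $\a$ and $\frac52q^{N+r}$ for $\beta$, while $|S|>q^{2N+r}/2d$.
\end{proof}

Now suppose that $S$ is not $P\Omega_{2m}^+(q)$, a Suzuki group or a Ree group. Let $T$ be the cyclic maximal torus of $\hS$ specified in Table \ref{texc} or \ref{tcla}, and put $R=T\cap S$. Then $\hS=ST$, $A=SN_A(T)$ and $C_A(T)=T$; moreover $C_A(R)=T$ unless $S=L_3(4)$. There is an involution $t_0\in A$ that inverts the ambient algebraic torus (compare \cite[Sections 3, 4]{LL}). The coset $Tt_0$ consists of involutions and meets every coset of $S$ in $\hS t_0$. If $S$ is $L_n^\pm(q)$, $E_6^\pm(q)$, or $P\Omega_{2m}^-(q)$ with $m$ odd, then $t_0$ is a graph automorphism. Otherwise $t_0\in\hS$.

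\begin{lemma}\label{torus}
If $t\in Tt_0$, then each coset of $S$ in $A$ contains an element $g$ with $R\le\la tt^g\ra$.
\end{lemma}

\begin{proof}
We claim that $tR\subseteq t^S$. Since $t^s=ts^2$ for $s\in T$, this is clear if $|R|$ is odd. If $|R|$ is even, then $q$ is odd, $D$ is cyclic of even order, and every element of $R$ is a square in $T$. So it suffices to show that the image of $C_{\hS}(t)$ in $D$ has even order.

If $t\in\hS$, then $t$ lies in a maximal torus, which covers $D$. If $S=L_n^\e(q)$, then $n$ is even and $C_{\hS}(t)$ is a projective group of orthogonal similarities. It contains elements of determinant $-1$ and $\xi^{n/2}$, where $\xi$ has order $q-\e$, and one of these has order 2 in $D=\la\xi\ra/\la\xi^n\ra$. If $S=P\Omega_{2m}^-(q)$ with $m$ odd, then $d=4$ as $|R|$ is even. Here $C_{\hS}(t)$ contains $SO_m(q)$ or $SO_m(q^2)$, and so has elements of non-square spinor norm. This proves the claim.

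Take $g_0\in N_A(T)$ in the given coset. Then $t^{g_0}\in Tt_0$ and $z=tt^{g_0}\in T$. As $T$ is cyclic, some element $zy$ with $y\in R$ generates $\la z,R\ra$. By the claim, $t^{g_0}y=t^g$ for some $g\in g_0S$.
\end{proof}

In the next lemma, $n_2$ denotes the 2-part of $n$.

\begin{lemma}\label{cases}
One of the following holds:
\begin{itemize}
\item[{\rm (a)}] $G=\la S,g,t\ra$ with $t\in Tt_0$;
\item[{\rm (b)}] $t_0\notin\hS$ and $G\le\hS$;
\item[{\rm (c)}] $S=L_n(q)$ or $E_6(q)$, and $G=\la S,g,t\ra$ with $t$ of field type;
\item[{\rm (d)}] $S=L_n(q)$ with $n$ even and $q$ an odd square, and $G=\la S,g,t\ra$ for an involution $t\in\hS$, where either $t\in S$ or $n_2\le(q-1)_2$;
\item[{\rm (e)}] Lemma \ref{cyc} applies to $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $D$ is cyclic and $A/\hS$ is abelian. If $t_0\in\hS$, then $d\le2$ and $A/\hS$ is cyclic, so (a) holds. Suppose $t_0\notin\hS$, and take $g,t$ as in (A). If $t\notin\hS$ then (a) or (c) holds, so assume $t\in\hS$. Then $G/S$ is abelian.

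Let $j$ be the order of $\hS g$. If $j=1$ we have (b). If $j>1$ is odd, then the Sylow 2-subgroup of $G/S$ lies in $D$, so $G/S$ is cyclic and (e) holds. Let $j$ be even. If $g^{j/2}t\in\hS t_0$ we have (a). Otherwise $S$ is $L_n(q)$ or $E_6(q)$, and $g^{j/2}\in\hS\sigma$ with $\sigma$ of field type. If $d$ is odd, then $G/S$ is cyclic and its involution is conjugate to $S\sigma$, giving (c).

If $d$ is even, then (d) holds unless $G/S=\la Sg\ra\times\la St\ra$ is non-cyclic and $d_2=(q-1)_2\ge8$. In that case $\sigma$ acts on $O_2(D)$ as the power $\pm q_0\equiv\pm1+d_2/2 \pmod{d_2}$, so all involutions in the coset $D\sigma$ of $A/S$ are conjugate. Hence the product of $St$ with the involution of $\la Sg\ra$ contains an involution of field type, and (c) holds.
\end{proof}

\begin{lemma}\label{diag}
In case {\rm (b)}, $G$ has a chiral pair unless possibly $S$ is $L_3^\pm(q)$, $L_4^\pm(3)$ or $U_6(2)$.
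\end{lemma}

\begin{proof}
For the remaining $S$ with $t_0\notin\hS$ and $d>1$, it is proved in \cite[Sections 3, 4]{LL} that $S$ has a chiral pair $(y,t)$ with $\la y\ra=R$. If $x$ generates $T\cap G$, then $y$ is a power of $x$, so $(x,t)$ is a chiral pair for $G$.
\end{proof}

\section{Proof of Theorem \ref{main} for $S$ of exceptional type}\label{excep}

For the Suzuki and Ree groups $A/S$ is cyclic of odd order, and Lemma \ref{cyc} applies. For the other groups we must consider cases (a) and (c) of Lemma \ref{cases}.

\begin{table}[ht]
\caption{Tori, overgroups and centralisers, $S$ exceptional}\label{texc}
{\small\[
\begin{array}{|c|c|c|c|c|}
\hline
S&|T|&\M(R)&K,\ q\hbox{ odd}&K,\ q\hbox{ even}\\
\hline
E_8(q)&\Phi_{30}(q)&T.30&D_8(q)&[q^{84}].B_4(q)\\
E_7(q)&(q+1)\Phi_{18}(q)&N_S({}^2\!E_6(q))&A_7^\pm(q).2&[q^{42}].B_3(q)\\
E_6^\e(q)&q^6+\e q^3+1&L_3^\e(q^3).3&C_4(q)&[q^{15}].C_3(q)\\
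F_4(q),\,q>2&\Phi_{12}(q)&{}^3\!D_4(q).3\ (\hbox{two if }p=2)&(A_1(q)C_3(q)).2&[q^{18}].A_1(q)^2\\
F_4(2)&17&Sp_8(2)\ (\hbox{two})&&[2^{18}].A_1(2)^2\\
G_2(q)&q^2+\e q+1&SL_3^\e(q).2\ (\hbox{two if }p=3),&(A_1(q)A_1(q)).2&[q^3].A_1(q)\\
&&L_2(13)\hbox{ if }q\le4&&\\
{}^3\!D_4(q)&\Phi_{12}(q)&T.4&(A_1(q)A_1(q^3)).2&[q^9].A_1(q)\\
\hline
\end{array}
\]}
\end{table}

In case (a), choose $g$ by Lemma \ref{torus} and apply Lemma \ref{count}. Table \ref{texc} gives $\M(R)$, from \cite[Proposition 2.11]{GM} and \cite[Table 2]{LL}, and the type of $K=C_S(t)$, from \cite[Table 1]{LL}. Here $\Phi_i$ is the $i$th cyclotomic polynomial, and for $G_2(q)$ we take $\e=-$ if $q\equiv1\pmod3$ and $\e=+$ otherwise. Each member of $\M(R)$ contains $N_S(R)$, which is the normaliser of a Sylow subgroup of $S$, so no two are $S$-conjugate.

We bound the index $|K:K\cap M|$ as follows.
\begin{itemize}
\item For $E_8$ and $^3\!D_4$ we have $|K\cap M|\le30$ and $4$ respectively.
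\item For $E_7$ with $q$ odd, a primitive prime divisor of $q^7-1$ or $q^{14}-1$ divides $|K|$ but not $|M|$, so the index is at least 29. For $q$ even it is at least $q^{15}/2$, on comparing 2-parts.
\item For $E_6^\e$, comparing $p$-parts gives index at least $q^7/3$.
\item For $F_4$ with $q$ odd we have $q\ge9$, since $G\ne S$, and $(q^2+1)/2$ divides the index. For $q$ even, comparing 2-parts gives index at least 16.
\item For $G_2$ we have $|K|\ge q^2(q^2-1)^2$, while $|K\cap M|=2q(q^2-1)$ or 12.
\end{itemize}
Hence $\nu\le3/16$ in all cases, the extreme one being $G_2(3)$. For $E_7$ with $q$ odd, $c\le2$ and $K$ is insoluble. Otherwise $c\le1$ and $K$ is non-abelian. So (\ref{crit}) follows from Lemma \ref{cp}(iii).

In case (c) we have $S=E_6(q)$ with $q\ge4$. By \cite[Theorem 1]{LLS}, each term of $\Sigma$ is at most $1/(q^4-q^2+1)$. The tables of maximal subgroups in \cite{Cr} show that there are fewer than $150+3f$ terms. Thus $\Sigma<2/3$. As $30dq_0^{r-N}\le90\cdot2^{-30}$, Lemma \ref{random} provides a chiral pair.

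This proves Theorem \ref{main} for exceptional socles.

\section{Proof of Theorem \ref{main} for $S$ classical}\label{class}

Let $V$ be the natural module for $S$, of dimension $n$. We begin with the exceptions in dimension 3. The argument is the usual rigidity argument for pairs containing a pseudo-reflection.

\begin{lemma}\label{three}
If $L_3^\e(q)\le H\le PGL_3^\e(q)$, then $H$ has no chiral pair.
\end{lemma}

\begin{proof}
Let $H=\la x,t\ra$ with $t$ an involution. Lift $x,t$ to $GL_3(F)$, where $F=\bar\F_q$, in such a way that $t(u)=u+\phi(u)v$ for some vector $v$ and linear form $\phi$. By irreducibility, $F[x]v=F^3$ and $\ker\phi$ contains no non-zero $x$-invariant subspace. So $B(av,bv)=\phi(abv)$, for $a,b\in F[x]$, defines a non-degenerate symmetric bilinear form. Both $x$ and $t$ are self-adjoint, since $\phi(u)=B(u,v)$. The inverse-adjoint automorphism of $PGL_3(F)$ therefore inverts $x$ and $t$, and restricts to an automorphism of $H$.
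\end{proof}

We shall need two collections of known results.

\begin{lemma}\label{fpr}
Let $S=L_n(q)$ with $n\ge3$, or $P\Omega_n^+(q)$ with $n\ge8$, where $q\ge4$. Let $t\in G$ be an involution and $M$ a core-free maximal subgroup of $G$.
\begin{itemize}
\item[{\rm (i)}] {\rm \cite[Theorem 1]{LS}} We have $\fpr(t,G/M)\le4/(3q)$.
\item[{\rm (ii)}] {\rm \cite[Theorem 1]{Bur}} If $n\ge5$ and $M$ is not a subspace subgroup, then
\[
\fpr(t,G/M)<|t^G|^{-1/2+1/n+\iota}.
\]
Here $\iota=1/n$ for $M$ of type $Sp_n(q)$; $\iota=1/(n-2)$ for $M$ of type $GL_{n/2}^\pm(q)$ in an orthogonal group; $\iota=0.219$ for an irreducible $M$ of type $\Omega_7(q)$ or $Sp_6(q)$ in $P\Omega_8^+(q)$; and $\iota=0$ otherwise.
\item[{\rm (iii)}] {\rm \cite[Theorem 1.1]{Ha}} There are fewer than $2n^{5.2}+n\log_2\log_2q$ classes of such subgroups $M$.
\end{itemize}
\end{lemma}

Let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ that is coprime to $q^i-1$ for $1\le i<e$.

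\begin{lemma}\label{ppd}
Let $n$ be even. Suppose that $e=n\ge4$ and $q\ge9$ is odd, or that $e=n-2\ge8$ and $q\ge3$. Let $X\le GL_n(q)$ be irreducible and generated by elements of order $\Phi_e^*(q)$. Then either $X$ is $SL_n(q)$, $Sp_n(q)$ or $\Omega_n^\pm(q)$, or $X$ centralises an extension field of $\F_q$ whose degree is a prime dividing $(n,e)$.
\end{lemma}

\begin{proof}
Apply \cite[Lemma 2.1, Theorem 2.2]{GM}. Subfield and unitary subgroups are excluded because $\Phi_e^*(q)$ is divisible by a primitive prime divisor of $p^{ef}-1$. Also $\Phi_e^*(q)$ is coprime to $n(q-1)$, so $X$ centralises any such field that it normalises, and lies in any of the classical groups above that it normalises.
\end{proof}

In Sections \ref{sa}--\ref{sd} we assume that $S\ne P\Omega_{2m}^+(q)$ and treat cases (a)--(d) of Lemma \ref{cases}.

\subsection{Case (a)}\label{sa}
Choose $g$ by Lemma \ref{torus}. Suppose first that $S$ does not appear in Table \ref{tsmall}. Then $c\le|C_T(t)|=(2,|T|)$. The set $\M(R)$ has at most one member of each type in Table \ref{tcla}, and no others; in the table $b$ denotes a prime. When $R$ is irreducible this is the main theorem of \cite{Ber}. In the other two cases it follows from \cite[Lemmas 2.6, 2.7]{GM}, as the further subgroups listed there have no element of order $|R|$.

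\begin{table}[ht]
\caption{Tori and overgroups, $S$ classical}\label{tcla}
\[
\begin{array}{|c|c|c|c|}
\hline
S&|T|&\hbox{type of }M&N-N_M\ (q\hbox{ even})\\
\hline
L_n(q)&(q^n-1)/(q-1)&GL_{n/b}(q^b).b&n^2(b-1)/2b\\
U_n(q),\ n\hbox{ odd}&(q^n+1)/(q+1)&GU_{n/b}(q^b).b&n^2(b-1)/2b\\
U_n(q),\ n\hbox{ even}&q^{n-1}+1&GU_{n-1}(q)&n-1\\
\hline
PSp_{2m}(q)&q^m+1&Sp_{2m/b}(q^b).b&m^2(b-1)/b\\
&&\Omega_{2m}^-(q).2,\ q\hbox{ even}&m\\
&&GU_m(q).2,\ mq\hbox{ odd}&\\
\hline
\Omega_{2m+1}(q),\ q\hbox{ odd}&q^m+1&\Omega_{2m}^-(q).2&\\
\hline
P\Omega_{2m}^-(q)&q^m+1&\Omega_{2m/b}^-(q^b).b&m^2(b-1)/b\\
&&GU_m(q),\ m\hbox{ odd}&m(m-1)/2\\
\hline
\end{array}
\]
\end{table}

Let $q$ be even. By \cite[Table 3]{LL}, $K$ is an extension of a 2-group by some $Sp_{2j}(q)$, and
\begin{equation}\label{even}
\tfrac23q^N<|K|=q^N\prod_{i=1}^j(1-q^{-2i})\le q^N.
\end{equation}
Write $M=M_0.b$ as in the table, with $b=1$ if no extension is shown, and let $N_M$ be the number of positive roots of the reductive group underlying $M_0$. As $t$ inverts a maximal torus of that group, we likewise have $|C_{M_0}(t)|\le q^{N_M}$. Therefore
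\[
\nu\le\sum_M\tfrac32\,b\,q^{N_M-N}.
\]
Note that $q\ge4$ if $S$ is symplectic or $n\le4$. The last column of the table now gives $\nu<1/5$ unless $S=Sp_4(4)$, and (\ref{crit}) holds since $K$ is non-abelian. For $Sp_4(4)$ we get $\nu\le3/8$. Here $K$ is a Sylow 2-subgroup, its centre has index 16 and its other classes have size at least 4, so $\lambda(K)^2\le\frac1{16}+\frac14$ and (\ref{crit}) holds again.

Let $q$ be odd, and regard $PSp_4(q)$ as $\Omega_5(q)$. Then $K$ contains the image of a non-trivial perfect group $K_0$, as follows.
\begin{itemize}
\item For $L_n^\e(q)$, take $K_0=\Omega_n(q)$, of the appropriate type.
\item For $PSp_{2m}(q)$ with $m\ge3$, take $K_0=SL_m^\pm(q)$.
\item For $\Omega_{2m+1}(q)$, take $K_0=\Omega(W)$, where $W$ is the eigenspace of $t$ of dimension $m+1$.
\item For $P\Omega_{2m}^-(q)$, take $K_0=\Omega_m(q^2)$ if $t$ has no eigenvalues in $\F_q$. Otherwise take $K_0=\Omega(W)$, where $W$ is an eigenspace of dimension $m$, chosen to be of minus type if $m=4$.
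\end{itemize}
No member of $\M(R)$ contains $K_0$. Indeed, when $R$ is reducible, $K_0$ moves the point fixed by $R$. A perfect subgroup of a field extension subgroup centralises the extension field $E$. But either $K_0$ is absolutely irreducible on $[V,K_0]$, or its centralising algebra is $\F_q[t]$, and $E\ne\F_q[t]$ because $R$ centralises $E$.

It follows that $|K:K\cap M|\ge5$, so $\nu\le2/5$ if $|\M(R)|\le2$. Otherwise $n$ has at least three prime divisors and $|\M(R)|\le n/10$, while $K_0$ has no proper subgroup of index less than $n/4$ (see \cite[Table 5.2.A]{KL}). So again $\nu\le2/5$. As $c\lambda(K)<0.578$, we have (\ref{crit}).

\begin{table}[ht]
\caption{Small classical groups}\label{tsmall}
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
S&\M(R)&|K|&|K\cap M|\le&c\le&\lambda(K)<\\
\hline
L_3(3)&13{:}3&24&3&1&0.46\\
U_3(3)&L_2(7)&24&6&1&0.46\\
L_3(4)&L_2(7)\ (\hbox{three})&60&6&2&0.29\\
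U_3(5)&A_7\ (\hbox{three})&120&24&1&0.29\\
U_4(2)&GU_3(2),\ 3^3{:}S_4&48&6,\ 12&1&0.46\\
L_4(3)&(4\times A_6){:}2&576\hbox{ or }720&40&2&0.23\\
U_4(3)&U_3(3),\ L_3(4)\ (\hbox{two}),\ A_7\ (\hbox{four})&576\hbox{ or }720&24,\ 72,\ 24&2&0.23\\
U_5(2)&L_2(11)&720&10&1&0.29\\
U_6(2)&U_5(2),\ M_{22}\ (\hbox{three})&23040&720,\ 320&1&0.29\\
\Omega_7(3)&2.U_4(3).2,\ S_9\ (\hbox{two})&17280&1152,\ 1440&2&0.29\\
\hline
\end{array}
\]
\end{table}

The remaining groups are in Table \ref{tsmall}, which is compiled from \cite{Atlas}. In each row the members of $\M(R)$ are pairwise non-conjugate. For $\Omega_7(3)$ we have $G=\hS$ and take $t\notin S$; for $L_3(4)$ we have $C_A(R)=R\times S_3$.

The fourth column is obtained by noting that $K\cap M$ is the centraliser of $t$ in $M\cap M^t$, and that $t$ inverts $R$. If $M^t\ne M$, then $M\cap M^t$ lies in $L_2(7)$ or $L_2(11)$, where the centraliser has order at most 6 or 10; or else $M=S_9$ and $M\cap M^t\le S_7\times S_2$, where it has index at least 7. For the last column, $K$ contains $S_4$ in the rows with entry 0.46, and is insoluble in those with entry 0.29. For $L_4^\pm(3)$ it contains either $PSO_4^+(3)$, which has order 288 and 14 classes, or $PSO_4^-(3)\cong A_6$, which has 7 classes. Every row satisfies (\ref{crit}).

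\subsection{Case (b)}
By Lemmas \ref{diag} and \ref{three}, only $L_4^\pm(3)$ and $U_6(2)$ remain. As in \cite{LL}, a generator of $R$ belongs to a chiral pair for $S$ provided that
\[
i_2(S)>|T|\max_{\a\in Tt_0}i_2(C_S(\a))+\sum_{M\in\M(R)}i_2(M),
\]
and then the proof of Lemma \ref{diag} applies. We use Table \ref{tsmall}, Lemma \ref{cp}(i) and \cite{Atlas}. For $L_4(3)$ the right side is at most $40\cdot165+401$, and $i_2(S)=7371$. For $U_6(2)$ it is at most $33\cdot6681+6600$, and $i_2(S)>997920$. Every involution of $U_4(3)$ lifts to a matrix with eigenvalues $1,1,-1,-1$, so those in $C_S(\a)$ lie in $PSO_4^\pm(3)$ and number 51 or 45. The right side is then at most $28\cdot51+1113=2541$, and $i_2(S)=2835$.

\subsection{Case (c)}
Here $S=L_n(q)$, $q=q_0^2$ and $C_{\hS}(t)=PGL_n^\eta(q_0)$ with $\eta=\pm$. The class $\mathcal C=t^{\hS}$ has size
\[
q_0^N\prod_{i=2}^n(q_0^i+\eta^i)>q_0^{n^2-1},
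\]
and so $|t^G|>q_0^{n^2-1}/n$.

Suppose first that $g^2\notin\hS$. Then $q_0\ge4$. As $A/\hS$ is abelian, no pair $(x,t)$ with $x\in Sg$ has a mirror, so it suffices to prove $\Sigma<1$. Let $n\le4$. By the tables in \cite{BHR}, $\Sigma$ has at most 9 terms if $q=16$, and fewer than $3q/4$ terms in the remaining cases, where $q\ge64$. So Lemma \ref{fpr}(i) is enough.

Let $n\ge5$. There are at most $n-1$ classes of subspace subgroups, and we claim that each contributes at most $2q_0^{1-n}$. If $t$ is a field automorphism, it fixes a proportion
\[
\prod_{i=0}^{j-1}\frac{q_0^{i+1}+1}{q_0^{n-i}+1}\le\frac{q_0+1}{q_0^n+1}
\]
of the $j$-spaces, and this also bounds the proportion of fixed pairs of subspaces. If $t$ is a graph-field automorphism, then a fixed pair of subspaces of dimensions $j<n/2$ and $n-j$ is determined by its first member, and each $j$-space lies in at least $q_0^{n-1}$ pairs of the given kind. Finally, such a $t$ fixes a proportion less than $2q_0^{-n^2/4}$ of the $n/2$-spaces. This proves the claim, so the subspace subgroups contribute at most $1/32$. By Lemma \ref{fpr}, the at most $n/2$ classes of type $Sp_n(q)$ contribute less than $0.01$, and the others at most
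\[
(2n^{5.2}+n\log_2\log_2q)\,(q_0^{n^2-1}/n)^{-1/2+1/n}<0.66,
\]
the worst case being $(n,q_0)=(5,4)$. Thus $\Sigma<1$.

Now suppose that $g^2\in\hS$. If $g$ or $gt$ lies in $\hS t_0$ we are in case (a), so assume that $G=(G\cap\hS)\la t\ra$. Let $x$ generate $T\cap G$. We seek $u\in\mathcal C$ such that $\la x,u\ra\ge S$ and $(x,u)$ has no mirror. Since $\hS=TS$, some $T$-conjugate of $u$ will then lie in $t^S$ and form a chiral pair with $x$. For the moment exclude the groups $L_3(4).2$.

If $\la x,u\ra\not\ge S$, then $u$ normalises a subfield $E=\F_{q^b}$, with $b$ prime, of the field spanned by $T$. This follows from Table \ref{tcla}; for $L_3(4)$, note that $x$ has order 21 and permutes the three subgroups $L_2(7)$ transitively. Now $u$ induces the unique automorphism of order 2 on $E$, and it acts non-trivially on $\F_q$. So $b$ is odd and $u$ lies in a fixed coset of $C_{\hS}(E)$. The proportion of such $u$ is therefore at most
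\[
\sum_{b}\frac{q^{n^2/b}}{(q-1)q_0^{n^2-1}}\le\frac1{12},
\]
where $b$ runs over the odd prime divisors of $n$.

Any mirror $\a$ lies in $Tt_0$. The proportion of $\mathcal C$ commuting with $\a$ equals the proportion of $\a^{\hS}$ commuting with $t$. For $n=3$ this is $q_0^2(q_0^3-\eta)/q^2(q^3-1)$, so the proportion of $u$ with a mirror is at most
\[
\frac{q_0^3+1}{q_0^2(q_0^2-1)}\le\frac34.
\]
For $n\ge4$ we have $|\a^{\hS}|>0.9q^{N+r}/(2,q-1)$ and $|T|<q^{r+1}/(q-1)$. Applying (\ref{inv}) to $S_0$, and using $N-r\ge3$, we see that the proportion is less than
\[
\frac{q}{q-1}\cdot\frac{2(q_0+1)}{q_0}\cdot\frac{(2,q-1)}{0.9}\,q_0^{r-N}\le\frac59.
\]
So $u$ exists.

Finally let $G=L_3(4).2$. Here $N_A(R)=7{:}6\times S_3$. The involutions inverting $R$ are 21 graph automorphisms, with centraliser $A_5$ in $S$, and 7 graph-field automorphisms, with centraliser $3^2{:}Q_8$.

If $t$ is a field automorphism, take $x\in G$ of order 14. At most 14 involutions invert $x$, and each commutes with at most 15 involutions of $S$. The members of $\M(R)$ contain at most 63 involutions in all. As $i_2(S)=315>14\cdot15+63$, some involution of $S$ forms a chiral pair with $x$.

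If $t$ is a graph-field automorphism, take $x$ of order 7. Then $|\mathcal C|=280$, and each of the 28 involutions inverting $x$ commutes with exactly 10 members of $\mathcal C$. A member of $\mathcal C$ that inverts $x$ commutes with four of the 28. Hence some $u\in\mathcal C$ commutes with none of them. If $\la x,u\ra\ne G$, then $x$ and $u$ lie in a group $N_A(L_2(7))=PGL_2(7)\times2$. But in $PGL_2(7)$ every involution commutes with some map $z\mapsto a-z$, and these maps invert $x:z\mapsto z+1$. So $(x,u)$ is a chiral pair for $G$.

\subsection{Case (d)}\label{sd}
Put $n=2m$, identify $V$ with $\F_{q^n}$, and write $\bar v=v^{q^m}$. If $a\bar a=\mu\in\F_q^*$, then the map $v\mapsto a\bar v$ has square $\mu$ and determinant $(-\mu)^m$. By the condition in (d), we may take $t$ to be such a map, with $-\mu$ equal to 1 or to a generator of $\F_q^*$. Redefine $R$ as the subgroup of $T$ of order $\Phi_n^*(q)$. It is inverted by $t$, and we choose $g$ by Lemma \ref{hall}.

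As $|C_A(R):T|=2$, we have $c\le2|C_T(t)|=4(q^m-1)/(q-1)$. The group $K$ contains the image of $K_0=SL_m(\F_q[t])$, which is $SL_m(q)^2$ or $SL_m(q^2)$. Now $h(L_2(q))=(q+5)/2$, and $h(L_m(q))\le q^m$ by \cite{FG}. Since $q\ge9$, this gives
\[
c\lambda(K)\le\frac{4(q+5)}{q(q-1)}\le\frac79\quad(m=2),\qquad c\lambda(K)\le10m\,q^{2m-m^2}<\frac79\quad(m\ge3).
\]

Let $H$ be a subgroup containing $R$ but not $S$. Apply Lemma \ref{ppd} to $\la R^H\ra$. Then $H$ normalises either a subfield $E$ of $\F_{q^n}$ of prime degree over $\F_q$, or the group of a form $\Tr(bu\bar v)$ with $\bar b=\pm b$.

Up to scalars there are $2(q^m-1)/(q-1)$ such forms. The stabiliser of one in $K_0$ is $SL_m^\pm(q)$ if it is alternating and $SO_m(\F_q[t])$ if it is symmetric, so it has index at least $|SL_m(q)|$. Taking determinants shows that an orbit contains at most $m$ multiples of a given form. So the forms contribute at most
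\[
\frac{2m(q^m-1)}{(q-1)|SL_m(q)|}\le\frac1{18}
\]
to the sum in Lemma \ref{count}(iii).

Each field $E$ has at least $q^{m-1}$ conjugates under $K_0$. Indeed, $SL_m(q)^2$ contains a group of transvections of order $q^{m-1}$, and no transvection normalises $E$. The group $SL_m(q^2)$ does not normalise $E$, by the argument in Section \ref{sa}, and its proper subgroups have index greater than $q^{m-1}$. There is one field for each prime divisor of $n$, so the fields contribute at most $1/9$. As $\frac79+\frac1{18}+\frac19<1$, we have (\ref{crit}).

\subsection{The groups $P\Omega_{2m}^+(q)$}
Let $n=2m\ge8$ and $G=\la S,g,t\ra$. Let $A_0$ be generated by $\hS$ and the graph automorphisms, so that $A/A_0$ is cyclic of order $f$. There are three cases.

\medskip\noindent\emph{Case 1: $t\notin A_0$.} If $q$ is even and $G$ involves no triality, then $G/S$ embeds in $C_2\times C_f$, and we can choose $t$ in $A_0$ instead. Otherwise we use Lemma \ref{random}. The proportion of $x$ with a mirror is less than $0.12$, so it suffices to show that $\Sigma<0.8$. We have $|t^G|>q_0^{2m^2-m}/2d$. For $m=4$, the list in \cite{Kl} (or \cite[Table 8.50]{BHR}) shows that $\Sigma$ has fewer than $100+f$ terms.

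If $G$ involves triality, its only subspace subgroups are two classes of parabolic subgroups, and $\iota=0$ for all the others. By Lemma \ref{fpr},
\[
\Sigma\le\tfrac23+(100+f)|t^G|^{-3/8}<0.77.
\]

Now let $q$ be odd, with no triality. Lift $t$ to a semilinear involution of $V$. Its fixed vectors form an $n$-dimensional orthogonal space $V_0$ over $\F_{q_0}$. Among the non-zero vectors of $V$ of any given norm, the proportion lying in $V_0$ is at most
\[
\frac{q_0^{n-1}+q_0^m}{q^{n-1}-q^{m-1}}<1.04\,q_0^{1-n}.
\]
Among the non-zero vectors of a $t$-invariant $j$-space it is $1/(q_0^j+1)$. Choosing a random vector in a random member of an orbit of $j$-spaces, we deduce that $t$ fixes a proportion at most $1.04(q_0^j+1)q_0^{1-n}$ of the orbit. There are at most four classes of subspace subgroups for each $j\le m$, so together they contribute less than $1/4$. There are at most eight classes with $\iota\ne0$, contributing at most $8|t^G|^{-0.156}<0.1$. The rest contribute less than $0.01$, using Lemma \ref{fpr}(iii) when $m\ge5$. So $\Sigma<0.8$.

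\medskip\noindent\emph{Case 2: $t\in A_0$ and $q\ge3$.} Put $\e=+$ if $m=4$ and either $q=3$ or $q\equiv2\pmod 3$. Otherwise put $\e=-$. Write $V=V_1\perp V_2$, where $V_1$ and $V_2$ have type $\e$ and dimensions $n-2$ and 2. Identify them with quadratic algebras over $\F_{q^{m-1}}$ and $\F_q$ (fields if $\e=-$, split if $\e=+$), with conjugation $v\mapsto\bar v$ and quadratic form $\Tr(v\bar v)$.

Let $R$ be the group of multiplications of $V_1$ of norm 1 that has order $\Phi_{n-2}^*(q)$ if $\e=-$, and $q^2+q+1$ if $\e=+$. Then $C_A(R)=T.\Gamma$, where $T$ is a 2-generated maximal torus of $\hS$ of order $(q^{m-1}-\e)(q-\e)$, and $\Gamma=A_0/\hS$ is $S_3$ for $m=4$ and $C_2$ otherwise. The following involutions of $A$ invert $R$:
\[
\begin{array}{lll}
\hbox{type I:}&(u,v)\mapsto(a\bar u,b\bar v),&a\bar a=b\bar b\in\F_q^*;\\
\hbox{type II:}&(u,v)\mapsto(a\bar u,v),&a\bar a=1.
\end{array}
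\]

We may assume that $t$ is of one of these types. To see this, conjugate $G$ so that $t$ is induced by a similarity of $V$. If $q$ is even, the two types cover both cosets of $S$ in the isometry group. If $d=4$, the projective similarity group is $S.D_8$. Type I covers four cosets and type II two more, and these are all the cosets of order at most 2. If $d=2$, then $m$ and $f$ are odd and $A/S\cong C_2^2\times C_f$. Either $G/S$ is cyclic and we take $t\in S$ of type II, or $G/S$ contains $C_2^2$ and we take $t$ of type I.

Choose $g\in N_G(R)$ by Lemma \ref{hall}. Suppose that $k\in K$ and $H=\la kg,t\ra\ne G$. Put $Y=\la R,R^k\ra$, so that $Y^g\le H$ and $t$ normalises $Y$. The group $Y$ fixes a non-zero vector of $V$ if and only if
\begin{equation}\label{red}
V_2\cap V_2k\ne0.
\end{equation}

Let $m\ge5$. If $\la R^H\ra$ is reducible then it fixes a non-zero subspace of $V_2$ pointwise, and (\ref{red}) holds. Otherwise, by Lemma \ref{ppd}, its centralising algebra is a field $E\cong\F_{q^2}$, which $H$ normalises. The action of $E$ on $V_1$ is determined by $R$, so there are at most $q(q-1)$ possibilities for $E$. Each has at least $q^3$ conjugates under $K$. For $q$ odd, this holds because $K$ contains $\Omega_m(q^2)$, or $\Omega(W)$ for an eigenspace $W$ of dimension at least 5. As in Section \ref{sa} this group does not normalise $E$, and it has no proper subgroup of index less than $q^3$ \cite[Table 5.2.A]{KL}. For $q$ even, $N_S(E)\le GU_m(q).2$ by \cite[Lemma 2.9]{GM}, whereas $|K|$ is divisible by $q^{4+m(m-1)/2}$. So the fields contribute at most $(q-1)/q^2$ to $\nu$.

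Let $m=4$. By \cite{Kl}, each member of $\M(R)$ stabilises a subspace of dimension 1 or 2 in one of the three 8-dimensional modules; our choice of $\e$ excludes the irreducible subgroups $L_3^\e(q).3$. So (\ref{red}) holds in one of these modules. If $t$ has type I, then it has type I on each of them. If $t$ has type II, then (\ref{red}) holds in $V$ itself, as we now show. Suppose $Y$ fixes a vector $w\ne0$ in one half-spin module. Applying $t$, it fixes a non-zero vector in the other. If $w$ is non-singular, Clifford multiplication by $w$ identifies that other module with $V$ as a $Y$-module. If $w$ is singular, then $\e=+$ and $Y$ stabilises a maximal totally singular subspace $W$ of $V$, so it fixes the point $W\cap Wt$ of $V_2$.

Next we bound the proportion $\pi$ of $k\in K$ satisfying (\ref{red}). Note that $V_2\cap V_2k$ is $t$-invariant.
\begin{itemize}
\item \emph{Type I, $q$ odd.} If $t$ has eigenspaces $W_\pm$, they have dimension $m$ and meet $V_2$ in non-singular points $P_\pm$, and $k$ must map one of these into $\{P_+,P_-\}$. The $\Omega(W_\pm)$-orbit of $P_\pm$ has length at least 12, so $\pi\le1/6$. Otherwise $V_2$ is a non-singular point of an $m$-dimensional orthogonal space over $\F_q[t]$. Then $k$ must fix it, and again $\pi\le1/6$.
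\item \emph{Type II, $q$ odd.} Here $V_2$ lies in an eigenspace $W$ of dimension $m+1$. Each $\Omega(W)$-orbit on points has length at least $q^2(q^2-1)/2$ and contains at most $(q+1)/2$ of the $q+1$ points of $V_2$. So $\pi\le(q+1)/q^2(q-1)\le2/9$.
\item \emph{Type I, $q$ even.} Here $k$ must fix the non-singular point $C_{V_2}(t)$, whose stabiliser in $S$ is $Sp_{2m-2}(q)$. Formula (\ref{even}) applies to both groups, and gives $\pi\le\frac32q^{1-m}\le3/128$.
\item \emph{Type II, $q$ even.} Every $K$-image of $V_2$ is a complement to $[V,t]$ in $C_V(t)$. The singular vectors of $[V,t]$ form a subspace $W$ of dimension $m-2$. For each linear map $\phi:V_2\to W$, there is a product of two Siegel transformations in $K$ that sends each $v\in V_2$ to $v+\phi(v)$. Averaging over $\phi$ gives $\pi\le(q+1)q^{2-m}$.
\end{itemize}
This yields the last column of the following table.
\[
\begin{array}{|c|c|c|c|c|c|}
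\hline
q&\hbox{type}&m&c\le&\lambda(K)\le&\nu\le\\
\hline
\hbox{odd}&\hbox{I}&\ge5&8&\lambda(\Omega_5(q))&1/6+2/9\\
\hbox{odd}&\hbox{I}&4&24&7/360&1/2\\
\hbox{odd}&\hbox{II}&\ge4&4(q+1)&\lambda(\Omega_5(q))&4/9\\
\hbox{even}&\hbox{I}&\ge5&2&0.229&3/128+3/16\\
\hbox{even}&\hbox{I}&4&4&0.229&9/128\\
\hbox{even}&\hbox{II}&\ge4&2(q+1)&0.791/(q^2-q)&5/16\\
\hline
\end{array}
\]
In the second row we set aside the case where $q=3$ and $t\in S$.

To bound $c$, put $C=C_A(R\la t\ra)$. For type I, $t$ inverts $T$, so $|C|\le(2,q-1)^2|\Gamma|$. When $q$ is even and $m=4$, the elements $\beta$ of Lemma \ref{count} thus have distinct images in one coset of $S_3$ in $A/S=S_3\times C_f$. These images have square 1, so $c\le4$. For type II, $C$ maps to the projective similarity group of $V_2$, of order at most $2(q+1)$, with kernel of order at most $(2,q-1)$.

The bounds on $\lambda(K)$ come from Lemma \ref{cp}. In the first and third rows $K$ contains $\Omega_5(q)$. This group has $(q^2+6q+13)/2$ classes, whence $4(q+1)\lambda(\Omega_5(q))\le4/9$. In the second row $K$ has a section $L_2(q)^4$ if $t\in S$, and $L_2(q^2)^2$ if not. For $q$ even, $O_2(K)$ is non-abelian, and $K/O_2(K)$ contains $SL_2(q)$ for type I and $SL_2(q)^2$ for type II \cite{AS}; here $\lambda(SL_2(q))^2=1/(q^2-q)$. Each row now satisfies (\ref{crit}).

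In the case set aside, $G/S$ is a cyclic subgroup of $S_4$. If it has even order we can choose $t\notin S$ instead, so suppose it has order 3. As $C_S(R)=R$, the elements $\beta$ have distinct images in $S_4$. These invert $G/S$, so $c\le3$. Also $\lambda(K)\le\lambda(A_4)^4=1/9$ and $\nu\le1/2$, so (\ref{crit}) holds.

\medskip\noindent\emph{Case 3: $q=2$.} First let $G=O_n^+(2)$, so that $\Aut(G)=G$. Write $V=U\oplus U^*$, where $U=\F_{2^m}$ is identified with its dual by the trace form. Let $y$ be induced by a generator of $\F_{2^m}^*$, and let $t$ interchange the two summands. Then $t$ inverts $y$ and $C_G(y)=\la y\ra$. Take an orthonormal basis $e_1,\dots,e_m$ of $U$ and put $f_i=e_it$. Let $\rho$ be the transvection interchanging $e_1$ and $f_1$, let $s$ permute the pairs $(e_i,f_i)$ with $i=2,3,4$ cyclically, and put $k=\rho s$. By Lemma \ref{ky}, it suffices to show that $H=\la t,y,k\ra$ equals $G$.

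The only proper non-zero $y$-invariant subspaces are $U$ and $U^*$, so $H$ is irreducible. Its normal subgroup $X=\la\rho^H\ra$ is generated by transvections. Hence $V$ is the sum of pairwise non-isomorphic, non-degenerate irreducible $X$-modules, say $j\le m$ of them, and $y$ permutes these transitively. If $j>1$ then $j\ge3$, and every eigenvalue of $y^j$ has multiplicity at least 3. So $y^j$ lies in a proper subfield of $\F_{2^m}$, giving $j\ge2^{m/2}+1>m$, which is false. Thus $X$ is irreducible. By McLaughlin's classification of irreducible groups generated by transvections over $\F_2$ \cite{McL}, either $X=G$, or $X$ is $S_{n+1}$ or $S_{n+2}$ on its fully deleted permutation module. In the latter case $H=X$, which is impossible as $y$ has an eigenvalue of order $2^m-1>n+2$.

There remain $G=S.3$ and $S.S_3$ with $S=\Omega_8^+(2)$, for which we use \cite{Atlas}. Take $x\in G$ of order 21. Then $C_A(x)=\la x\ra$, and the only core-free maximal subgroup containing $x$ is $N_G(\la x^7\ra)\le G_2(2)\times S_3$, which has at most 1263 involutions. Each of the 21 involutions $\a$ inverting $x$ is a graph automorphism, with $C_S(\a)=[2^7].(S_3\times S_3)$. By Lemma \ref{cp}, $\a$ commutes with at most 2304 involutions in $S$, and at most 2304 outside $S$. Both $S$ and $A\setminus S$ contain at least 56700 involutions, and $56700>21\cdot2304+1263$. So $x$ lies in a chiral pair for each of the two groups.

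This proves Theorem \ref{main} for classical socles.

\section{Proof of Theorem \ref{main} for $S$ an alternating group}\label{alt}

As $A_5$ and $A_6$ are groups $L_2(q)$, we have $G=S_n$ with $n\ge7$. This case is due to Jones \cite{J1}, and Lemma \ref{ky} gives a short proof. Let $\ell\in\{n-1,n\}$ be odd, and let $G$ act on $\mathbb Z/\ell$, together with a point $\infty$ if $n$ is even. Take $y:i\mapsto i+1$ and $t:i\mapsto-i$, and put
\[
k=\begin{cases}
(0,\infty)(1,2,3)(-1,-2,-3)&\hbox{if $n$ is even,}\\
(1,-1)(2,3,4)(-2,-3,-4)&\hbox{if $n\ge9$ is odd,}\\
(1,2,-1,-2)&\hbox{if $n=7$.}
\end{cases}
\]
In the first two cases $y$ and the transposition $k^3$ generate $S_n$. In the third, a 7-cycle and a 4-cycle generate $S_7$. Since $C_G(y)=\la y\ra$, the pair $(ky,t)$ is chiral.

\section{Proof of Theorem \ref{main} for $S$ sporadic}\label{spor}

Here $G=A=S.2$, and all data come from \cite{Atlas}.

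If $S=McL$, an element $x$ of order 11 is not conjugate in $G$ to its inverse, and lies in a unique core-free maximal subgroup $2\times M_{11}$. Any outer involution outside this subgroup forms a chiral pair with $x$.

For the other groups, let $R$ be the Sylow subgroup of prime order given in Table \ref{tspor}, and let $t$ be an involution inverting $R$, chosen in $S$ if $S=J_2$. Choose $g\notin S$ by Lemma \ref{hall}. The table lists a set $\mathcal F$ that includes all the core-free maximal subgroups of $G$ containing $R\la t\ra$.

\begin{table}[ht]
\caption{Overgroups and centralisers, $S$ sporadic}\label{tspor}
\[
\begin{array}{|c|c|c|c|c|}
\hline
S&|R|&\mathcal F&|K|\ge&|K\cap M|\le\\
\hline
M_{12}&11&L_2(11){:}2\ (\hbox{two})&120&10\\
M_{22}&11&L_2(11){:}2&320&10\\
J_2&7&L_3(2){:}2\times2&240&12\\
J_3&19&19{:}18&2448&9\\
HS&11&M_{22}{:}2&1920&320\\
He&17&Sp_4(4){:}4&21504&512\\
Suz&13&G_2(4){:}2,\ L_2(25){:}2\ (\hbox{three})&161280&3840,\ 24\\
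O'N&31&31{:}30&175560&15\\
Fi_{22}&13&G_2(3){:}2,\ {}^2\!F_4(2)&10^6&576,\ 10240\\
HN&19&U_3(8){:}6&10^6&1512\\
Fi_{24}'&29&29{:}28&10^6&14\\
{}^2\!F_4(2)'&13&13{:}12,\ L_2(25).2\ (\hbox{three})&1536&6,\ 24\\
\hline
\end{array}
\]
\end{table}

In every row $\nu\le1/6$. For $J_2$ we have $|C_G(R)|=14$, so $c\le2$, and $K$ is insoluble. In the other rows $C_G(R)=R$, so $c\le1$, and $K$ is non-abelian. Hence (\ref{crit}) holds, and Theorem \ref{main} is proved.

\section{Concluding remarks}

Each group excluded in (B) has cyclic quotient by its socle, so by \cite{BGH} it is generated by an involution and one other element. In the language of maps, Theorem \ref{main} therefore says that an almost simple group is the rotation group of an orientably regular map exactly when (A) holds, and that all its maps are reflexible exactly when it is one of the groups listed in (B).

Leemans and Liebeck also ask which almost simple groups are automorphism groups of regular polyhedra. That question concerns generation by three involutions, two of which commute, and is not addressed here.

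\end{document}
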